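\documentclass{amsproc}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\comp}{\#}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\adc}{\mathbf{adc}}
\newcommand{\ocat}{\omega\text{-}\mathbf{cat}}
\newcommand{\at}[1]{\langle #1\rangle}

\begin{document}

\title{The free omega-categories described by chain complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Steiner has described the category of simple omega-categories by means of chain complexes, using a theorem which requires loop-free unital bases. We determine all the free omega-categories to which this description extends. The criterion is necessary and sufficient, it is expressed by linear inequalities between chains, and it assumes neither loop-freeness nor unitality. Deciding it for finite complexes is coNP-complete. We also find the largest category of complexes with bases, containing the simple ones, for which Steiner's theorem on wreath products is valid.
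\end{abstract}

\maketitle

\section{Introduction} \label{S1}

A strict $\omega$-category~$C$ has a chain complex $\lambda C$, in which composition is replaced by addition, and a chain complex~$K$ with distinguished positive chains has an $\omega$-category $\nu K$. Steiner (\cite{SteSim}, Theorem~3.4) used these constructions to describe Joyal's category~$\Theta$ of simple $\omega$-categories: its objects can be recovered from their chain complexes, and its morphisms are the positive augmentation-preserving chain maps. He deduced this from~\cite{SteOm}, where the same is proved for complexes with loop-free unital bases. The objects of~$\Theta$ are free in the sense of computads or polygraphs, and our main purpose is to find all the free $\omega$-categories for which the description is valid.

Earlier work gives sufficient conditions. Forest~\cite{F} found a counterexample to the freeness theorem for Street's parity complexes~\cite{Str}, and proved freeness for his torsion-free complexes, which include Steiner's loop-free ones. Campbell~\cite{Cam} compared parity complexes with chain complexes under a weak form of loop-freeness. Ara, Gagna, Ozornova and Rovelli~\cite{AGOR} identified the polygraphs corresponding to strongly loop-free bases. Hadzihasanovic and Kessler~\cite{HK} obtained freeness for regular directed complexes with frame-acyclic molecules (see also~\cite{Ch}), and obtained a description by chain complexes under the stronger assumption of dimension-wise acyclicity. We know of no earlier condition which is both necessary and sufficient.

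We state three conditions on a complex in Section~\ref{S2}. In Section~\ref{S3} we show that the first is equivalent to the generation of $\nu K$ by its atoms, and that it makes~$\nu$ fully faithful. In Section~\ref{S4} we show that the three together are equivalent to free generation (Theorem~\ref{4.3}); this yields the largest full subcategory of free $\omega$-categories which contains~$\Theta$ and on which $\lambda$~is fully faithful (Theorem~\ref{4.4}). Section~\ref{S5} shows that our class properly contains those of Steiner and Forest. Section~\ref{S6} shows that the criterion is coNP-complete, so that no test as simple as loop-freeness can replace it unless $\mathrm{P}=\mathrm{NP}$. In Section~\ref{S7} we give the corresponding sharp form of Steiner's theorem on wreath products (\cite{SteSim}, Theorem~5.6), itself a generalisation of a theorem of Berger~\cite{Be}.

Several ingredients come from elsewhere. The method of decomposing a cell one dimension at a time is that of Street~\cite{Str} and Steiner~\cite{SteOm}. The obstructions caused by one and by two atoms of high dimension underlie Forest's segment and torsion axioms~\cite{F}, and conditions imposed on individual pasting diagrams are used in~\cite{HK}. In each dimension we treat the basis elements like the transitions of a Petri net; our pasting problems correspond to solutions of the state equation~\cite{Mu}, and the equivalence relation in Section~\ref{S4} is a refinement of that of Best and Devillers~\cite{BD}.

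\section{Complexes with atoms and pasting problems} \label{S2}

In this section we fix notation, following~\cite{SteSim}, and state the three conditions.

Our $\omega$-categories are strict. Each is a single set of cells with compositions $\comp_0,\comp_1,\ldots$ and with left and right identities $d_q^-x$ and $d_q^+x$. An \emph{$n$-cell} is an identity for~$\comp_n$. The $n$-cells of~$C$ form a sub-$\omega$-category~$C_n$, and $C$~is the union of $C_0\subset C_1\subset\ldots\,$.

Let $(c_b)$ be a family indexed by a graded set, with $c_b\in C_{|b|}$. We say that $C$~is \emph{free} on this family if the $c_b$ with $|b|=0$ enumerate~$C_0$ without repetition and if the following holds for $n>0$: given an $\omega$-functor $F\colon C_{n-1}\to D$, and given $y_b\in D_n$ for $|b|=n$ with $d_{n-1}^\alpha y_b=Fd_{n-1}^\alpha c_b$ for both signs~$\alpha$, there is a unique extension of~$F$ to~$C_n$ with $Fc_b=y_b$. We use two standard facts~\cite{Poly}. In a free $\omega$-category every $n$-cell is a composite of generators of dimension at most~$n$. Also, $n$-cells with prescribed parallel sources and targets can be adjoined freely to an $(n-1)$-category without changing its $(n-1)$-cells.

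An \emph{augmented directed complex} is an augmented chain complex~$K$ in nonnegative dimensions with submonoids $K_q^*\subset K_q$ of \emph{positive} chains. The morphisms in the category~$\adc$ of these complexes are the chain maps preserving augmentation and positivity. A \emph{basis} is a graded set which freely generates the groups~$K_q$ and the monoids~$K_q^*$. We identify~$K$ with $\bigoplus_q K_q$, we write $x\geq y$ if $x-y$ is a sum of basis elements, and we call the basis elements in such a sum its \emph{terms}.

The cells of $\nu K$ are the tables
\[
 x=(x_0^-,x_0^+\mid x_1^-,x_1^+\mid\ldots\,)
\]
of positive chains $x_q^\alpha\in K_q^*$, almost all zero, with $\epsilon x_0^\alpha=1$ and $\partial x_{q+1}^\alpha=x_q^+-x_q^-$. One gets $d_n^\alpha x$ by making both entries in dimension~$n$ equal to~$x_n^\alpha$ and making the higher entries zero. Thus $x$~is an $n$-cell when its entries above dimension~$n$ vanish, and we then write $x_n$ for $x_n^-=x_n^+$. Composition is given by $x\comp_q y=x-d_q^+x+y$, so entries above dimension~$q$ are added. If $K$~has a basis and $n\geq q$, it follows that $x\comp_q y$ is an $n$-cell if and only if $x$~and~$y$ are both $n$-cells.

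The functor $\nu\colon\adc\to\ocat$ has a left adjoint~$\lambda$ \cite{SteOm}. The group $(\lambda C)_n$ is generated by the classes of the $n$-cells, and the unit $\eta\colon C\to\nu\lambda C$ takes~$x$ to the table of the classes of the cells $d_q^\alpha x$. If $C$~is free, then the classes of its generators form a basis for $\lambda C$; this holds because $\lambda$~preserves the pushouts which attach the generators.

\begin{definition} \label{2.1}
A \emph{complex with atoms} is an augmented directed complex~$K$ with a basis, together with an $|a|$-cell $\at a$ of $\nu K$ for each basis element~$a$, such that $\at a_{|a|}=a$. The entries of the \emph{atom} $\at a$ are denoted~$a_q^\alpha$.
\end{definition}

If $C$~is any free $\omega$-category, then $\lambda C$ is a complex with atoms $\eta c_b$. For a second example, write $\partial^-x$ and $\partial^+x$ for the negative and positive parts of~$\partial x$. A basis is \emph{unital} if the formula $a_q^\alpha=(\partial^\alpha)^{|a|-q}a$ for $q\leq|a|$ defines cells of $\nu K$, and we always use these atoms for unital bases.

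Let $K$ be a complex with atoms. Its zero-dimensional basis elements have augmentation~$1$, so their atoms are the only $0$-cells. For a sum of basis elements $S=a_1+\ldots+a_k$ we put $S_q^\alpha=(a_1)_q^\alpha+\ldots+(a_k)_q^\alpha$.

\begin{definition} \label{2.2}
Let $r\geq 0$. A \emph{pasting problem of level~$r$}, or \emph{$r$-problem}, is a pair $(X,S)$, where $X$~is an $r$-cell of $\nu K$ and $S$~is a sum of basis elements of dimensions greater than~$r$, such that
\[
 X_r+S_r^+-S_r^-\geq 0.
\]
A term of~$S$ is \emph{small} if its dimension is $r+1$, and \emph{large} otherwise. Counting terms with multiplicity, we call the problem \emph{primary} if it has at most one large term. We call it \emph{secondary} if it has exactly two large terms, these are distinct, and at least one of them has dimension $r+2$.
\end{definition}

A basis element~$a$ with $|a|>r$ is \emph{ready} at an $r$-cell~$X$ if $X_r\geq a_r^-$. The \emph{graph} of an $r$-problem $(X,S)$ has one vertex for each basis element which occurs in~$S$ and is ready at~$X$; distinct vertices $a$~and~$b$ are adjacent if
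\[
 X_r\geq a_r^-+b_r^-.
\]

\begin{definition} \label{2.3}
A complex with atoms is \emph{confluent} if it satisfies the following conditions at every level.

(A) Every primary problem $(X,S)$ with $S\neq 0$ has a ready term.

(B) Any two vertices in the graph of a primary problem are joined by a path.

(C) Every secondary problem has a ready term.
\end{definition}

An $r$-problem $(X,S)$ determines a cell
\[
 X[S]=(X_0^-,X_0^+\mid\ldots\mid X_{r-1}^-,X_{r-1}^+\mid
 X_r,\,X_r+S_r^+-S_r^-\mid S_{r+1}^-,S_{r+1}^+\mid\ldots\,),
\]
and we write $XS$ for $d_r^+X[S]$. Every $(r+1)$-cell is $X[S]$ for a unique $r$-problem without large terms. More generally, an $r$-problem is determined by its large terms and its cell.

Consecutive levels are related as follows. Let $r>0$, and let the terms of~$S$ have dimensions greater than~$r$. Then the $r$-cells~$X$ with $X_r\geq S_r^-$ correspond bijectively to the $(r-1)$-problems $(Y,T+S)$ with $T\in K_r^*$, in such a way that
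\begin{equation} \label{E1}
 Y=d_{r-1}^-X,\qquad X_r=T+S_r^-,\qquad X[S]=Y[T+S].
\end{equation}
Indeed $\partial(T+S_r^-)=(T+S)_{r-1}^+-(T+S)_{r-1}^-$, so the inequality required of $(Y,T+S)$ says just that $X_{r-1}^+\geq 0$.

If a term~$a$ of~$S$ is ready at~$X$, then $(X,a)$ and $(Xa,S-a)$ are $r$-problems and
\[
 X[S]=X[a]\comp_r(Xa)[S-a].
\]
A \emph{solution} of $(X,S)$ is a word $a_1\ldots a_k$ with $a_1+\ldots+a_k=S$ such that $a_i$~is ready at~$X^i$, where $X^1=X$ and $X^{i+1}=X^ia_i$. A non-empty solution gives a decomposition
\begin{equation} \label{E2}
 X[S]=X^1[a_1]\comp_r\ldots\comp_r X^k[a_k].
\end{equation}
Removing a ready term from a primary problem leaves a primary problem, and removing one from a secondary problem leaves a primary or secondary problem. Induction on the number of terms therefore gives the following result.

\begin{proposition} \label{2.4}
Suppose that \textup{(A)} holds. Then every primary problem has a solution. The solution can be chosen to begin with any given vertex of the graph, or with $ab$ for any given adjacent vertices $a$~and~$b$. If \textup{(C)} also holds, then every secondary problem has a solution.
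\end{proposition}

\section{Generation by atoms} \label{S3}

In this section we explain condition~(A). We start with a standard decomposition of cells into whiskered generators (compare \cite{SteOm}, \cite{Poly}).

Let $C$ be an $\omega$-category with a family of cells $c_a\in C_{|a|}$. For $0\leq r<|a|$ define subsets $W_r(a)$ of~$C$ by $W_0(a)=\{c_a\}$ and
\[
 W_{r+1}(a)=\{\,u\comp_r w\comp_r v: w\in W_r(a),\ u,v\in C_{r+1}\,\},
\]
the composites being taken wherever they are defined.

\begin{proposition} \label{3.1}
Suppose, for every~$n$, that each $n$-cell of~$C$ is a composite of cells~$c_a$ with $|a|\leq n$. Then each $(r+1)$-cell is an $r$-cell or is a $\comp_r$-composite of members of sets $W_r(b)$ with $|b|=r+1$.
\end{proposition}

\begin{proof}
We first show by induction on~$r$ that $W_r(a)$ is closed under composition with $r$-cells~$z$. For $\comp_q$ with $q\geq r$ the cell~$z$ is an identity, and for $q=r-1$ we use associativity. For $q<r-1$ we put $z'=d_{r-1}^+z$ and apply the inductive hypothesis to the middle factor in
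\[
 z\comp_q(u\comp_{r-1}w\comp_{r-1}v)
 =(z\comp_q u)\comp_{r-1}(z'\comp_q w)\comp_{r-1}(z'\comp_q v).
\]
Composition on the other side is similar.

Now consider the set of cells of the asserted form. It contains the $c_a$ with $|a|\leq r+1$, and it is closed under $\comp_q$ for $q\geq r$. For $q<r$ we have
\[
 x\comp_q y=(x\comp_q d_r^-y)\comp_r(d_r^+x\comp_q y),
\]
and $\comp_q$-composition with an $r$-cell distributes over~$\comp_r$. The set is therefore closed under these operations also, so it is the whole of~$C_{r+1}$.
\end{proof}

For the rest of the section, $K$~is a complex with atoms and the sets $W_r(a)$ are formed in $\nu K$ from the atoms.

\begin{proposition} \label{3.2}
Every member of $W_r(a)$ has the form $X[a]$, where $X$~is an $r$-cell at which $a$~is ready. If \textup{(A)} holds, then every cell of this form is in $W_r(a)$.
\end{proposition}

\begin{proof}
A member~$w$ of $W_r(a)$ is got by composing $\at a$ with $r$-cells, using operations~$\comp_q$ with $q<r$. It therefore agrees with $\at a$ above dimension~$r$, and $w_r^-\geq a_r^-$. This proves the first statement.

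For the second we use induction on~$r$. If $r=0$ then $X_0=a_0^-$ and $X[a]=\at a$. If $r>0$ then $X[a]=Y[T+a]$ by~\eqref{E1}. A solution of the primary problem $(Y,T+a)$ expresses this cell as $u\comp_{r-1}Y'[a]\comp_{r-1}v$, where $u$~and~$v$ are $r$-cells and $a$~is ready at~$Y'$, and the inductive hypothesis gives $Y'[a]\in W_{r-1}(a)$.
\end{proof}

\begin{theorem} \label{3.3}
Every cell of $\nu K$ is a composite of atoms if and only if $K$~satisfies~\textup{(A)}. In that case each $n$-cell is a composite of atoms of dimension at most~$n$.
\end{theorem}

\begin{proof}
Suppose that (A) holds. By Proposition~\ref{2.4}, \eqref{E2} and Proposition~\ref{3.2}, each $(r+1)$-cell is a composite of $r$-cells and $(r+1)$-dimensional atoms. By induction, each $n$-cell is a composite of atoms of dimension at most~$n$.

Conversely, suppose that every cell is a composite of atoms. We may omit from such a composite every operation~$\comp_q$ in which one factor is a $q$-cell. If a remaining composite $x\comp_q y$ is an $n$-cell, then $n>q$ and both factors are $n$-cells. An $n$-cell is therefore a composite of atoms of dimension at most~$n$, and Proposition~\ref{3.1} applies.

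Let $(X,S)$ be a primary $r$-problem with $S\neq 0$, and let $x=X[S]$. If there is a large term~$a$, we claim that $x\in W_{r+1}(a)$. Let $n=|a|$. Then $x$~is an $n$-cell with $x_n=a$, so Proposition~\ref{3.1} gives $x\in W_{n-1}(a)$. Suppose that $x\in W_{q+1}(a)$ with $q>r$, say $x=u\comp_q w\comp_q v$ with $w\in W_q(a)$. In dimension $q+1$ both $x$~and~$w$ agree with~$\at a$, so $u_{q+1}=v_{q+1}=0$, and $x=w\in W_q(a)$. The claim follows by downward induction.

Whether or not there is a large term, Propositions \ref{3.1} and~\ref{3.2} now give $x=X^1[a_1]\comp_r\ldots\comp_r X^k[a_k]$, where $a_i$~is ready at~$X^i$ and where $a_1+\ldots+a_k$ has the same large terms as~$S$. Comparing entries, we get $X^1=X$ and $a_1+\ldots+a_k=S$. Thus $a_1$~is a ready term.
\end{proof}

As in~\cite{SteOm}, generation by atoms is enough to identify $\omega$-functors with chain maps.

\begin{theorem} \label{3.4}
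If $K$~satisfies~\textup{(A)}, then $\nu\colon\adc(K,L)\to\ocat(\nu K,\nu L)$ is bijective for every augmented directed complex~$L$.
\end{theorem}

\begin{proof}
Let $F\colon\nu K\to\nu L$ be an $\omega$-functor. If $F=\nu f$, then $f$~must be the positive homomorphism given on the basis by $fa=(F\at a)_{|a|}$. With this definition, the equation $(Fx)_n=f(x_n)$ holds for atoms of dimension at most~$n$ and is preserved by composition of $n$-cells, so it holds for all $n$-cells. Applying it to $d_n^\alpha x$ gives $(Fx)_n^\alpha=f(x_n^\alpha)$ for every cell~$x$. Taking $x$ to be an atom shows that $f$~commutes with $\partial$~and~$\epsilon$. Hence $f$~is a morphism and $F=\nu f$.
\end{proof}

\begin{remark} \label{3.5}
A complex has at most one system of atoms satisfying~(A), so confluence is a property of the complex itself. Indeed, suppose that two such systems give atoms $\at a$~and~$\at a'$ which agree above dimension~$r$, where $r<|a|$. Then $\at a'=X[a]$ for a primary $r$-problem of the first system, so $(\at a')_r^-\geq\at a_r^-$. By symmetry these chains are equal, and the atoms agree in dimension~$r$ as well.
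\end{remark}

\section{Confluent complexes and free omega-categories} \label{S4}

We now show that confluence is equivalent to freeness. Sufficiency will come from the following result.

\begin{proposition} \label{4.1}
Let $K$ be a confluent complex, let $C$ be free on a family $(c_a)$ indexed by the basis for~$K$, and let $\pi\colon C\to\nu K$ be an $\omega$-functor with $\pi c_a=\at a$. Then $\pi$~is an isomorphism.
\end{proposition}

\begin{proof}
Form the sets $W_r(a)$ in~$C$. By Proposition~\ref{3.2}, each member of $W_r(a)$ lies over a cell $X[a]$ with $a$~ready at~$X$. We prove the following statement by induction on~$r$.
\begin{itemize}
\item[$(H_r)$] The map~$\pi$ is bijective on $r$-cells. If $|a|>r$ and $a$~is ready at an $r$-cell~$X$, then exactly one member $w(X,a)$ of $W_r(a)$ lies over $X[a]$.
\end{itemize}
The case $r=0$ is clear. Assume the statement up to level~$r$. For a solution $\sigma=a_1\ldots a_k$ of an $r$-problem $(X,S)$, put
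\[
 w(X,\sigma)=w(X^1,a_1)\comp_r\ldots\comp_r w(X^k,a_k),
\]
interpreted as the $r$-cell over~$X$ when $k=0$. The composite exists because $\pi$~is injective on $r$-cells, and it lies over $X[S]$. We use the same notation at lower levels.

We first show that $w(X,ab)=w(X,ba)$ when $a$~and~$b$ are adjacent in the graph of a primary $r$-problem $(X,S)$. We have $X_r=T+a_r^-+b_r^-$ with $T\geq 0$, and this forces $r>0$, since $\epsilon X_0=1$ when $r=0$. At least one of $a$~and~$b$ has dimension $r+1$, so the $(r-1)$-problem $(Y,T+a+b)$ of~\eqref{E1} is secondary. Let $\tau$ be a solution of it, in which we may suppose by symmetry that $a$~precedes~$b$. Cutting~$\tau$ between $a$~and~$b$, we get
\[
 w(Y,\tau)=y\comp_{r-1}z,\qquad y\in W_r(a),\quad z\in W_r(b).
\]
This cell lies over $X[a+b]$. By the interchange law it is equal to both of
\[
 (y\comp_{r-1}d_r^-z)\comp_r(d_r^+y\comp_{r-1}z),\qquad
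 (d_r^-y\comp_{r-1}z)\comp_r(y\comp_{r-1}d_r^+z).
\]
The four factors lie in $W_r(a)$, $W_r(b)$, $W_r(b)$, $W_r(a)$ respectively. By the uniqueness in~$(H_r)$, the two expressions are $w(X,ab)$ and $w(X,ba)$.

Next we show that all solutions~$\sigma$ of a primary $r$-problem $(X,S)$ give the same value of $w(X,\sigma)$, by induction on the number of terms. Solutions with the same first letter~$a$ give a common value~$w_a$, by the inductive hypothesis for $(Xa,S-a)$. By Proposition~\ref{2.4}, $w_a$~is defined for every vertex~$a$ of the graph. If $a$~and~$b$ are adjacent, then there are solutions $ab\rho$ and $ba\rho$, so $w_a=w_b$ by the previous paragraph. By~(B), all the~$w_a$ are equal.

We can now prove $(H_{r+1})$. By Proposition~\ref{3.1} and~$(H_r)$, the members of $C_{r+1}$ are the cells $w(X,\sigma)$ coming from $r$-problems without large terms. Each such problem gives exactly one cell, and these problems correspond bijectively to the $(r+1)$-cells of $\nu K$. Hence $\pi$~is bijective on $(r+1)$-cells. In the same way, for $|a|>r+1$, the members of $W_{r+1}(a)$ are the cells $w(X,\sigma)$ coming from primary $r$-problems with large term~$a$. Each such problem gives exactly one cell, and by~\eqref{E1} these problems correspond bijectively to the cells $Z[a]$ with $a$~ready at the $(r+1)$-cell~$Z$. This gives the rest of $(H_{r+1})$.
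\end{proof}

For necessity we need an invariant which distinguishes between solutions. Let $K$ be a complex with atoms, and fix a level~$r$. Basis elements $a$~and~$b$ of dimensions greater than~$r$ will be called \emph{independent} at an $r$-cell~$X$ if $r>0$ and
\[
 X=X'\comp_{r-1}X'',
\]
with one of them ready at~$X'$ and the other ready at~$X''$. This implies that $X_r\geq a_r^-+b_r^-$. In a solution $a_1\ldots a_k$ we may therefore transpose $a_i$~and~$a_{i+1}$ whenever they are independent at~$X^i$, and the result is again a solution. Solutions related by a sequence of these transpositions will be called \emph{equivalent}.

\begin{proposition} \label{4.2}
If $\nu K$ is free on its atoms, then any two solutions of a primary $r$-problem are equivalent.
\end{proposition}

\begin{proof}
Write $N=\nu K$. Condition~(A) holds by Theorem~\ref{3.3}.

\emph{Step 1: an $(r+1)$-category of solutions.} Let $P$ be the set of pairs $(X,[\sigma])$, where $[\sigma]$ is an equivalence class of solutions of some $r$-problem $(X,S)$. We identify~$N_r$ with the set of pairs having the empty word. The left and right $r$-identities of $(X,[\sigma])$ are to be $X$~and~$XS$, its lower identities are those of~$X$, and it is an identity for~$\comp_q$ when $q>r$. We put
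\begin{align*}
 (X,[\sigma])\comp_r(XS,[\tau])&=(X,[\sigma\tau]),\\
 (X,[\sigma])\comp_q(Y,[\tau])&=(X\comp_q Y,[\sigma\tau])\quad\text{for $q<r$}.
\end{align*}
To justify the second formula, note that $(X\comp_q Y)_r=X_r+Y_r$. Hence every shuffle of $\sigma$~and~$\tau$ is a solution starting at $X\comp_q Y$, and it passes through cells of the form $X^i\comp_q Y^j$.

Elements independent at~$X$ remain independent at $X\comp_q Y$. For $q=r-1$ this follows from associativity, and for $q<r-1$ it follows from
\[
 (X'\comp_{r-1}X'')\comp_q Y=(X'\comp_q d_{r-1}^-Y)\comp_{r-1}(X''\comp_q Y).
\]
The same holds for elements independent at~$Y$, so the operations are well-defined. Moreover, if $a$~is ready at~$X$ and $b$~is ready at~$Y$, then they are independent at $X\comp_q Y$. For $q=r-1$ this is the definition, and for $q<r-1$ it follows from
\[
 X\comp_q Y=(X\comp_q d_{r-1}^-Y)\comp_{r-1}(d_{r-1}^+X\comp_q Y).
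\]
Consequently all shuffles of $\sigma$~and~$\tau$ are equivalent.

The axioms for identities and associativity are immediate. In an interchange law for $\comp_p$~and~$\comp_q$ with $p<q\leq r$, the two sides have the same initial $r$-cell and have words $\sigma\tau\sigma'\tau'$ and $\sigma\sigma'\tau\tau'$. These are shuffles of the words $\sigma\tau$ and $\sigma'\tau'$ of two $\comp_p$-composable elements, so they are equivalent. Thus $P$~is an $(r+1)$-category with $P_r=N_r$.

\emph{Step 2: problems without large terms.} By freeness, the identity of~$N_r$ extends to an $\omega$-functor $F\colon N_{r+1}\to P$ with $F\at b=(d_r^-\at b,[b])$ for $|b|=r+1$. If $b$~is ready at~$X$, then $X[b]$ is a composite of $\at b$ with $r$-cells by Proposition~\ref{3.2}, so $F(X[b])=(X,[b])$. If $(X,S)$ has no large terms, it follows from~\eqref{E2} that $F(X[S])=(X,[\sigma])$ for every solution~$\sigma$. All of its solutions are therefore equivalent.

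\emph{Step 3: factors of cells with one large term.} Fix a basis element~$a$ of dimension $n\geq r+2$, and let $M\subset N_n$ be the set of cells which agree with $\at a$ above dimension $r+1$. We claim that if $x\comp_q y\in M$ then one of the following holds:

(i) $q\leq r$, one factor is in~$M$, and the other is in~$N_{r+1}$;

(ii) $q>r$, and one factor is a $q$-cell.

This is clear if one factor is a $q$-cell, so suppose that neither is. Then $q<n$, both factors are $n$-cells, and $x_n+y_n=a$. By symmetry we may suppose that $x_n=a$ and $y_n=0$. Let $m$ be the least integer for which $y$~is an $m$-cell, so that $q<m<n$ and $y_m\neq 0$. If $m>r+1$, then $x$~agrees with $\at a$ above dimension~$m$, so $(d_m^-x,a)$ is a primary $m$-problem and (A)~gives $x_m^-\geq a_m^-$. This contradicts the equation $x_m^-+y_m=a_m^-$. Hence $m\leq r+1$, and (i)~holds.

\emph{Step 4: problems with a large term.} Form a set~$E$ from~$N_n$ by replacing each $x\in M$ with the pairs $(x,l)$ such that $l\in P$ and $d_r^\alpha l=d_r^\alpha x$ for both signs. We call~$l$ the \emph{label} of $(x,l)$, and we give each $z\in N_{r+1}$ the label~$Fz$. For $q<n$ the operators~$d_q^\alpha$ on~$E$ are computed on underlying cells, and their values lie outside~$M$; for $q\geq n$ they are identity maps. The underlying cell of a composite is the composite of the underlying cells. When this lies in~$M$ we must specify a label. In case~(i) we take the composite of the labels in~$P$. In case~(ii) one factor is an identity, and we take the composite to be the other factor.

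We check that $E$~is an $\omega$-category. The unit laws hold by construction. The laws for the identities of composites concern either cells outside~$M$ or operators which are identity maps. It remains to check associativity and interchange when the common underlying cell of the two sides is in~$M$. If only operations~$\comp_q$ with $q\leq r$ occur, then by~(i) all the cells involved lie over $M\cup N_{r+1}$, the label of each composite is the composite of the labels, and the law follows from that in~$P$. In an associative law for~$\comp_q$ with $q>r$, at least two of the three factors are $q$-cells by~(ii), so the unit laws suffice. Finally, consider
\[
 (x\comp_q y)\comp_p(x'\comp_q y')=(x\comp_p x')\comp_q(y\comp_p y')
\]
with $p<q$ and $q>r$. By~(ii), one factor on the right is a $q$-cell, say $y\comp_p y'$. Then $y$~and~$y'$ are $q$-cells, and both sides reduce to $x\comp_p x'$.

By freeness, the identity of $N_{n-1}$ extends to an $\omega$-functor $G\colon N_n\to E$ which gives $\at a$ the label $(d_r^-\at a,[a])$ and fixes the other $n$-dimensional atoms. As in Step~2, if $a$~is ready at an $r$-cell~$X$ then $G(X[a])$ has label $(X,[a])$. If $(X,S)$ is a primary $r$-problem with large term~$a$, it follows from~\eqref{E2} that $G(X[S])$ has label $(X,[\sigma])$ for every solution~$\sigma$. All of its solutions are therefore equivalent.
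\end{proof}

Combining these propositions gives our principal theorem.

\begin{theorem} \label{4.3}
Let $K$ be a complex with atoms. Then $\nu K$ is free on its atoms if and only if $K$~is confluent.
\end{theorem}

\begin{proof}
Suppose that $K$~is confluent. Its $n$-skeleton~$K'$ is then confluent, because the problems of~$K'$ are problems of~$K$ with the same graphs, and $\nu K'=(\nu K)_n$. We know that $(\nu K)_0$ consists of the zero-dimensional atoms. Assume that $(\nu K)_{n-1}$ is free on its atoms, and freely adjoin to it cells~$c_b$ with boundaries $d_{n-1}^\alpha\at b$ for $|b|=n$. By Proposition~\ref{4.1} the resulting $\omega$-category maps isomorphically to $\nu K'$. By induction, $\nu K$ is free on its atoms.

Conversely, suppose that $\nu K$ is free on its atoms. Then (A) holds by Theorem~\ref{3.3}. In a primary problem, every vertex of the graph is the first letter of a solution, and a transposition either preserves the first letter or replaces it with an adjacent vertex. Proposition~\ref{4.2} therefore gives~(B).

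For~(C), let $(Y,T+a+b)$ be a secondary $(r-1)$-problem with large terms $a$~and~$b$, and let $X$ be the corresponding $r$-cell in~\eqref{E1}. Then $(X,a+b)$ is a primary $r$-problem with distinct solutions $ab$~and~$ba$. They are equivalent by Proposition~\ref{4.2}, so $a$~and~$b$ are independent at~$X$. Say $X=X'\comp_{r-1}X''$, with $a$~ready at~$X'$ and $b$~ready at~$X''$. Then $X'_r=T'+a_r^-$ with $0\leq T'\leq T$, and $(Y,T'+a)$ is a primary problem by~\eqref{E1}. It has a ready term by~(A), and this is also a ready term of $(Y,T+a+b)$.
\end{proof}

Let $\Xi$ be the full subcategory of $\ocat$ consisting of the free $\omega$-categories~$C$ for which $\lambda C$ is confluent.

\begin{theorem} \label{4.4}
\textup{(i)} For a free $\omega$-category~$C$, the unit $\eta\colon C\to\nu\lambda C$ is an isomorphism if and only if $C$~is in~$\Xi$.

\textup{(ii)} The functors $\lambda$~and~$\nu$ give an equivalence between~$\Xi$ and the full subcategory of $\adc$ consisting of the confluent complexes.

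\textup{(iii)} The category~$\Xi$ contains~$\Theta$. It contains every full subcategory of $\ocat$ which consists of free $\omega$-categories, which contains~$\Theta$, and on which $\lambda$~is fully faithful.
\end{theorem}

\begin{proof}
(i) If $\eta$~is an isomorphism, then $\nu\lambda C$ is free on its atoms and Theorem~\ref{4.3} applies. The converse is Proposition~\ref{4.1}.

(ii) Let $K$ be confluent. Then $\nu K$ is free by Theorem~\ref{4.3}, and the counit $\lambda\nu K\to K$ is an isomorphism by Theorem~\ref{3.4} and Yoneda's lemma. Together with~(i), this gives the equivalence.

(iii) Each object of~$\Theta$ has the form $\nu K$ and is free on the atoms of~$K$ (\cite{SteSim}, Proposition~3.3), so it is in~$\Xi$. Let $C$ belong to a subcategory of the stated kind, and let $D$ be the $n$-globe, the object of~$\Theta$ which represents $n$-cells. The bijection
\[
 \ocat(D,C)\to\adc(\lambda D,\lambda C)\cong\ocat(D,\nu\lambda C)
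\]
is the map induced by~$\eta$ on $n$-cells. Hence $\eta$~is an isomorphism, and $C$~is in~$\Xi$ by~(i).
\end{proof}

\section{Loops} \label{S5}

In this section we compare confluence with the earlier conditions. For terms $a$~and~$b$ of an $r$-problem, write $a\to b$ if $a_r^+$~and~$b_r^-$ have a common term. A \emph{loop} in the problem is a sequence of terms $a_0\to a_1\to\ldots\to a_k=a_0$ with $k\geq 1$. The next result uses the usual argument with a minimal element (\cite{SteOm}, \cite{Mu}).

\begin{proposition} \label{5.1}
If a problem $(X,S)$ with $S\neq 0$ has no loops, then its graph is non-empty and connected.
\end{proposition}

\begin{proof}
Choose a term~$a$ for which there is no term~$b$ with $b\to a$. A term~$e$ of~$a_r^-$ does not occur in~$S_r^+$, so its coefficient in~$X_r$ is at least its coefficient in~$S_r^-$. It follows that $a$~is ready and is adjacent to every other ready term.
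\end{proof}

If the basis is loop-free in Steiner's sense, then no problem has a loop. Theorems \ref{3.4} and~\ref{4.3} therefore contain his theorems on full faithfulness and freeness. Campbell~\cite{Cam} calls a basis \emph{weakly loop-free} if, for each~$r$, the relation~$\to$ at level~$r$ has no cycles among the basis elements of dimension $r+1$. For these bases, and somewhat more generally, we can say exactly which loops matter.

\begin{theorem} \label{5.2}
Let $K$ have a unital basis, and suppose that problems without large terms have no loops. Then $\nu K$ is generated by its atoms under composition if and only if no primary problem has a loop. It is free on its atoms if and only if no primary or secondary problem has a loop.
\end{theorem}

\begin{proof}
Sufficiency follows from Proposition~\ref{5.1} and Theorems \ref{3.3} and~\ref{4.3}. For necessity it is enough, by those theorems and Proposition~\ref{2.4}, to show that a problem with a solution has no loops.

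Suppose that $X_r$ has no repeated terms for any $r$-cell~$X$, as is true for $r=0$. We claim that $X_r+S_r^+$ has no repeated terms for any $r$-problem $(X,S)$ without large terms. Fix an $r$-dimensional basis element~$e$. Let $U$ be the sum, with their multiplicities in~$S$, of the terms~$b$ for which $e$~occurs in~$b_r^+$ and of the terms from which these can be reached along arrows. Any term of~$U_r^-$ has the same coefficient in $U_r^+$ as in~$S_r^+$, so $(X,U)$ is a problem. Since there are no loops, $e$~does not occur in~$U_r^-$. The coefficient of~$e$ in $X_r+S_r^+$ is therefore its coefficient in $(XU)_r$, which is at most~$1$. This proves the claim. Unitality gives $b_r^+\neq 0$ for each term~$b$, so $S$~has no repeated terms. The supposition thus holds for $r+1$, and hence for every~$r$.

Now let $(X,S)$ be any $r$-problem, and put $T=S_{r+1}^-$. Then $(X,T)$ is a problem without large terms. We have $S_r^+\leq T_r^+$, because $a_r^+$ is the positive part of $\partial a_{r+1}^-$ for each term~$a$. Hence $X_r+S_r^+$ again has no repeated terms. Let $a_1\ldots a_k$ be a solution, and let $e$ be a common term of $(a_i)_r^+$ and $(a_j)_r^-$. Then $e$~occurs neither in~$X_r$ nor in $(a_l)_r^+$ for $l\neq i$, so the readiness of~$a_j$ at~$X^j$ forces $i<j$. There can therefore be no loops.
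\end{proof}

\begin{remark} \label{5.3}
The absence of repeated terms was proved by Forest~\cite{F} for loop-free bases and by Campbell~\cite{Cam} for weakly loop-free bases. It identifies $\nu K$ with the $\omega$-category of tables of sets used in \cite{Str} and~\cite{F}: in their language, a fork-free set~$S$ moves $U$ to~$U'$ precisely when $U+S_r^+=U'+S_r^-$ and this sum has no repeated terms. A torsion-free complex is acyclic and its atoms are cells, so it gives a weakly loop-free unital basis. Forest's freeness theorem and Theorem~\ref{4.3} now show that torsion-free complexes are confluent.
\end{remark}

In the examples, basis elements of dimensions $0$~and~$1$ are called vertices and edges, and $c\colon x\Rightarrow y$ denotes a basis element with $\partial c=y-x$.

\begin{example} \label{5.4}
Take vertices $p_0,p_1,p_2$, edges $e_0,e_1,e_2$ from $p_0$ to~$p_1$, and edges $f_0,f_1,f_2$ from $p_1$ to~$p_2$. For $i=1,2$ take $g_i,g_i'\colon e_{i-1}\Rightarrow e_i$ and $h_i,h_i'\colon f_{i-1}\Rightarrow f_i$. Forest's counterexample~\cite{F} is got by adding
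\[
 a\colon g_1+h_2\Rightarrow g_1'+h_2',\qquad
 b\colon g_2+h_1\Rightarrow g_2'+h_1'.
\]
The basis is unital, and loops can occur only at level~$1$. At that level every atom except~$\at b$ has all its source edges before all its target edges in the ordering $e_0,f_0,f_1,e_1,e_2,f_2$. The same holds for every atom except~$\at a$ in the ordering $f_0,e_0,e_1,f_1,e_2,f_2$. Every loop therefore involves both $a$~and~$b$, so (A) and~(B) hold, and Theorem~\ref{3.4} applies. Freeness fails because the secondary problem $(e_0+f_0,a+b)$ has no ready term.

Now modify the example as follows. For $c=g_1,g_2,h_1,h_2$ take two elements $\dot c,\ddot c\colon c\Rightarrow c'$, and replace $a$~and~$b$ with the four-dimensional elements
\[
 a\colon\dot g_1+\dot h_2\Rightarrow\ddot g_1+\ddot h_2,\qquad
 b\colon\dot g_2+\dot h_1\Rightarrow\ddot g_2+\ddot h_1.
\]
The entries of $\at a$~and~$\at b$ in dimensions at most~$2$ are unchanged, so the complex is still neither loop-free nor torsion-free. Every loop is again at level~$1$ and involves both $a$~and~$b$. Since neither has dimension~$3$, a problem with a loop is neither primary nor secondary. The modified complex is therefore confluent.
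\end{example}

\begin{example} \label{5.5}
Take vertices $p_0,\ldots,p_m$, edges $e_i$~and~$f_i$ from $p_{i-1}$ to~$p_i$, and elements
\[
 t_i\colon e_i+f_{i+1}\Rightarrow f_i+e_{i+1}\qquad(1\leq i<m).
\]
The basis is unital, the $1$-cells are the paths, and $0$-problems have no loops. Given a $1$-problem $(X,S)$ with $S\neq 0$, choose $i\leq j$ such that $t_i,\ldots,t_j$ occur in~$S$ while $t_{i-1}$~and~$t_{j+1}$ do not. Then $e_i$~and~$f_{j+1}$ have negative coefficients in~$\partial S$, so they lie on the path~$X$. This path therefore contains $e_k+f_{k+1}$ for some~$k$ with $i\leq k\leq j$, and $t_k$~is ready. Distinct ready terms are adjacent, because their sources have no common terms. The complex is therefore confluent.

Here there are loops $t_i\to t_{i+1}\to t_i$ consisting of small terms. For $m=4$ the word $t_2t_1t_3t_2$ is a solution starting at $e_1+e_2+f_3+f_4$, so a generator can occur twice in one cell. This object of~$\Xi$ thus lies outside the theories whose cells are tables of sets.
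\end{example}

\begin{example} \label{5.6}
Take one vertex and one element~$a$ of dimension $n>0$ with $\partial a=0$. The basis is not unital, but there is a unique system of atoms, and $a$~is always ready. The complex is confluent, and its $n$-cells form a copy of the natural numbers. On the other hand, a complex with one vertex and two edges satisfies (A) and~(C) but not~(B); its $\omega$-category is a free commutative monoid on two generators.
\end{example}

\section{The complexity of confluence} \label{S6}

A finite complex may have infinitely many cells and pasting problems. In this section we show that confluence is nevertheless decidable, and we determine its complexity. A finite complex with atoms is given by its boundary matrices and the entries of its atoms.

\begin{theorem} \label{6.1}
It is coNP-complete to decide whether a finite complex with atoms is confluent, and also to decide whether it satisfies~\textup{(A)}. Both statements remain true for two-dimensional complexes with unital bases.
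\end{theorem}

\begin{proof}
A failure of (A), (B) or~(C) is exhibited by a problem $(X,S)$. Guess the level, the set of basis elements occurring in~$S$, and the subset of ready ones. For~(B), guess also a partition of the ready ones into two non-empty parts with no edges between them. For each inequality $X_r\geq a_r^-$ or $X_r\geq a_r^-+b_r^-$ which is to fail, guess a coefficient at which it fails. What remains is a system of linear equations and inequalities, of polynomial size, for the integer coefficients of $X$~and~$S$. Solvability of such systems is in NP~\cite{P}, so both decision problems are in coNP.

For hardness, take a Boolean formula in conjunctive normal form with $m$~variables and $n$~clauses, where $m,n\geq 1$. For $s,v\in\{0,1\}$, let $\chi(i,j,s,v)$ be~$1$ if $s=1$ or if giving the $j$th variable the value~$v$ makes the $i$th clause true, and let it be~$0$ otherwise. Take vertices $p_{-1},p_0,\ldots,p_n$, edges $g,g'$ from $p_{-1}$ to~$p_0$, and edges $h,h'$ from $p_0$ to~$p_n$. For $1\leq i\leq n$ take edges from $p_{i-1}$ to~$p_i$ called
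\[
 e(i,j,s)\quad(0\leq j\leq m),\qquad e(i,j,s,v)\quad(1\leq j\leq m).
\]
For $1\leq j\leq m$, $1\leq i<n$ and $s,t,v\in\{0,1\}$ take two-dimensional elements
\begin{align*}
 e(1,j-1,s)&\Rightarrow e(1,j,s,v),\\
 e(i,j,s,v)+e(i+1,j-1,t)&\Rightarrow e\bigl(i,j,\chi(i,j,s,v)\bigr)+e(i+1,j,t,v),\\
 e(n,j,s,v)&\Rightarrow e\bigl(n,j,\chi(n,j,s,v)\bigr),
\end{align*}
which we call \emph{steps}. Put $u=\sum_i e(i,0,0)$ and $u'=\sum_i e(i,m,1)$, and add two further elements
\[
 a\colon g+h\Rightarrow g'+u,\qquad b\colon g'+u'\Rightarrow g+h'.
\]
The complex has polynomial size and its basis is unital. Its $1$-cells are the paths, and its $0$-problems have no loops. Give the three kinds of step the indices $(j,0)$, $(j,i)$ and $(j,n)$. At level~$1$, an arrow between steps increases the index lexicographically, so no loop consists of steps alone.

We claim that the formula is satisfiable if and only if $u'-u=\partial T$ for a sum of steps~$T$. Given a satisfying assignment $v_1,\ldots,v_m$, start at~$u$ and, for $j=1,\ldots,m$ in turn, apply steps with indices $(j,0),\ldots,(j,n)$ and with $v=v_j$; this leads to~$u'$. Conversely, given~$T$, the problem $(u,T)$ has a solution by repeated use of Proposition~\ref{5.1}. During this solution the edge from $p_{i-1}$ to~$p_i$ runs through a sequence
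\[
 e(i,0,0),\ e(i,1,0,v_{i1}),\ e(i,1,s_{i1}),\ e(i,2,s_{i1},v_{i2}),\ \ldots,\ e(i,m,1).
\]
The steps of the second kind force $v_{ij}=v_{i+1,j}$. Since the third index changes from $0$ to~$1$ for each~$i$, the common values satisfy every clause. This proves the claim.

If the formula is satisfiable, then $h+\partial(a+b+T)=h'$. Hence $(h,a+b+T)$ is a primary problem with no ready term, and (A)~fails.

Conversely, suppose that the complex is not confluent, so that some $1$-problem $(X,S)$ has a loop. The loop contains $a$~or~$b$. The only arrow into~$a$ and the only arrow out of~$b$ is $b\to a$, so both occur in~$S$. The coefficients of $h$~and~$h'$ now show that each occurs exactly once, that $h$~lies on the path~$X$, and that $h'$~lies on the path~$XS$. Neither path can then contain any of the edges $e(\ldots)$. Writing $S=a+b+T$ and taking the coefficients of those edges in~$\partial S$, we get $\partial T=u'-u$, so the formula is satisfiable.

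Thus confluence and condition~(A) are each equivalent to unsatisfiability of the formula.
\end{proof}

\section{Wreath products} \label{S7}

We turn finally to Steiner's functor $V\colon\Delta\wr\adc\to\adc$. He proved that it is fully faithful on $\Delta\wr\Phi$, where $\Phi$~consists of the non-zero complexes with loop-free unital bases, and that it takes $\Delta\wr\Phi$ into~$\Phi$ (\cite{SteSim}, Proposition~5.3 and Theorem~5.6). We will give necessary and sufficient conditions corresponding to both statements.

An object of $\Delta\wr\mathcal{A}$ is a pair $(m,K)$, with $m\geq 0$ and with $K=(K^1,\ldots,K^m)$ a list of objects of~$\mathcal{A}$. A morphism $(\phi,f)\colon(m,K)\to(n,L)$ consists of an order-preserving map $\phi\colon\{0,\ldots,m\}\to\{0,\ldots,n\}$ and morphisms $f_i^j\colon K^i\to L^j$ for $\phi(i-1)<j\leq\phi(i)$. One has
\[
 V(m,K)=\Z p^0\oplus sK^1\oplus\Z p^1\oplus\ldots\oplus sK^m\oplus\Z p^m,
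\]
where the~$p^i$ are vertices of augmentation~$1$ and $s$~raises dimensions by~$1$. The positive chains are generated by the~$p^i$ and the $sx$ with $x$~positive. For $x\in K^i$ the boundary $\partial sx$ is $s\partial x$ if $|x|>0$, and is $(\epsilon x)(p^i-p^{i-1})$ if $|x|=0$. The map $V(\phi,f)$ sends $p^i$ to $p^{\phi(i)}$, and sends $sx$ to $\sum_j sf_i^jx$ for $x\in K^i$.

In a complex with a basis, a \emph{positive cycle} is a non-zero positive chain~$z$ such that $\partial z=0$ if $|z|>0$, or $\epsilon z=0$ if $|z|=0$. Let $\Psi$ be the full subcategory of $\adc$ consisting of the complexes with bases which have a vertex of positive augmentation and have no positive cycles. In such a complex every vertex has positive augmentation: if $\epsilon a>0\geq\epsilon b$ then $(\epsilon a)b-(\epsilon b)a$ would be a positive cycle.

\begin{theorem} \label{7.1}
Let $\mathcal{A}$ be a full subcategory of $\adc$ which consists of complexes with bases and contains the complexes of the objects of~$\Theta$. Then $V\colon\Delta\wr\mathcal{A}\to\adc$ is fully faithful if and only if $\mathcal{A}\subset\Psi$.
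\end{theorem}

\begin{proof}
For sufficiency we follow Steiner's argument. Let $F\colon V(m,K)\to V(n,L)$ be a morphism, with the $K^i$~and~$L^j$ in~$\Psi$. There are unique integers~$\phi(i)$ and positive chain maps $f_i^j\colon K^i\to L^j$ such that $Fp^i=p^{\phi(i)}$ and $Fsx=\sum_{j=1}^n sf_i^jx$ for $x\in K^i$. For $|x|=0$, the equation $F\partial sx=\partial Fsx$ becomes
\[
 (\epsilon x)(p^{\phi(i)}-p^{\phi(i-1)})=\sum_{j=1}^n(\epsilon f_i^jx)(p^j-p^{j-1}).
\]
When $x$~is a vertex we have $\epsilon x>0$ and $\epsilon f_i^jx\geq 0$, so $\phi(i-1)\leq\phi(i)$. It follows that $\epsilon f_i^j=\epsilon$ for $\phi(i-1)<j\leq\phi(i)$ and that $\epsilon f_i^j=0$ otherwise. In the latter case $f_i^j=0$, since a basis element of least dimension with non-zero image would be sent to a positive cycle. Thus $F=V(\phi,f)$ for exactly one morphism $(\phi,f)$.

For necessity, let $K$ be an object of~$\mathcal{A}$, and let $D^q$ be the complex of the $q$-globe, with top basis element~$t$. If $K$~has no vertex of positive augmentation, define a morphism $V(1,K)\to V(1,D^0)$ by interchanging $p^0$~and~$p^1$, sending $sx$ to $-(\epsilon x)st$ for $|x|=0$, and sending higher chains to zero. It reverses the order of the vertices, so it is not in the image of~$V$. If $K$~has a positive cycle~$z$ of dimension~$q$, define a morphism $V(1,D^q)\to V(1,K)$ by sending both vertices to~$p^0$, sending $st$ to~$sz$, and sending the other basis elements to zero. It is not in the image of~$V$, because $V(\phi,f)$ vanishes in positive dimensions when $\phi$~is constant.
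\end{proof}

If the~$K^i$ are complexes with atoms, then so is $V(m,K)$, where
\[
 \at{sa}=(p^{i-1},p^i\mid sa_0^-,sa_0^+\mid sa_1^-,sa_1^+\mid\ldots\,)
\]
for a basis element~$a$ of~$K^i$.

\begin{theorem} \label{7.2}
Let $K^1,\ldots,K^m$ be complexes with atoms. Then $V(m,K)$ is confluent if and only if every~$K^i$ is confluent and has no positive cycles.
\end{theorem}

\begin{proof}
A positive cycle~$z$ in some~$K^i$ gives a cell
\[
 (p^0,p^0\mid 0,0\mid\ldots\mid 0,0\mid sz,sz\mid 0,0\mid\ldots\,).
\]
This is not a composite of atoms, because a composite involving an atom of positive dimension runs from a vertex~$p^k$ to a vertex~$p^l$ with $k<l$. By Theorem~\ref{3.3}, we may therefore assume that the~$K^i$ have no positive cycles.

The entries of positive dimension in a cell from $p^k$ to~$p^l$ split into tables of positive chains in the~$K^i$. The formula for the boundary shows that $k\leq l$, and that the $i$th table has augmentation~$1$ for $k<i\leq l$ and augmentation~$0$ otherwise. A table of augmentation~$0$ vanishes, since a lowest non-zero entry would be a positive cycle. The cells from $p^k$ to~$p^l$ are therefore the lists of cells of the $\nu K^i$ for $k<i\leq l$.

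Apply this to $X$~and~$X[S]$. For $r>0$, we find that an $r$-problem in $V(m,K)$ amounts to a pair $k\leq l$ and a list of $(r-1)$-problems in the~$K^i$ for $k<i\leq l$. Its graph is the union of their graphs, with additional edges joining all pairs of vertices from different members of the list. If it is primary then all the members are primary, and if it is secondary then each is primary or secondary. Conditions (A), (B) and~(C) for the~$K^i$ thus imply the same conditions for $V(m,K)$ at positive levels, and the converse follows by taking lists of length one. At level~$0$ the conditions hold by Proposition~\ref{5.1}, since there are no loops.
\end{proof}

Let $\Lambda$ be the full subcategory of $\adc$ consisting of the non-zero confluent complexes without positive cycles. It is contained in~$\Psi$, and the formula for the boundary shows that $V(m,K)$ has no positive cycles when the~$K^i$ are in~$\Lambda$. Theorems \ref{7.1} and~\ref{7.2} therefore give a fully faithful functor
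\[
 V\colon\Delta\wr\Lambda\to\Lambda,
\]
and by Theorem~\ref{4.4} the composite $\nu V$ embeds $\Delta\wr\Lambda$ fully in the category of free $\omega$-categories. The category~$\Lambda$ contains~$\Phi$, by Proposition~\ref{5.1} and by Theorem~\ref{7.1} applied to Steiner's result. Example~\ref{5.5} with $m\geq 3$ shows that the inclusion is proper.

\end{document}
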